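\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}\newcommand{\FF}{\mathbb F}\renewcommand{\SS}{\mathbb S}
\newcommand{\BC}{\mathbf C}\newcommand{\BD}{\mathbf D}\newcommand{\be}{\mathbf e}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}\newcommand{\ang}[1]{\langle #1\rangle}
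\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Hess}{Hess}

\title[Integrability of all quadratic Lawson--Osserman cones]{Integrability of all Quadratic Lawson--Osserman Cones and Uniqueness of Cylindrical Tangent Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the whole spectrum of the Jacobi operator on the link of every Lawson--Osserman cone of type $(n,p,2)$. This class consists of the three classical cones in $\RR^7$, $\RR^{13}$, $\RR^{25}$ and two infinite families. All of these cones are integrable, which was known for the one in $\RR^7$. As applications, their links are rigid, and for each such cone $\BC$ other than the one in $\RR^7$, a multiplicity one tangent cone $\BC\times\RR^k$ of a stationary integral varifold is unique.
\end{abstract}

\maketitle
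\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\BC\subset\RR^K$ be a minimal cone with smooth link $M^n\subset\SS^{K-1}$, and let $\cJ_M$ be the Jacobi operator of $M$. We call $\mu$ an eigenvalue if $\cJ_MZ=-\mu Z$ for some normal field $Z\ne0$. The eigenvalues $0$ and $-n$ correspond to Jacobi fields on $\BC$ of degree $1$ and $0$. The cone is \emph{integrable} if
\begin{center}
$(\ddagger)$\qquad the Jacobi fields on $\BC$ of degree $1$ and $0$ come from rotations and translations of $\RR^K$.
\end{center}
Conditions of this kind go back to Allard--Almgren \cite{AA}. The form $(\ddagger)$ is among the hypotheses of Simon's uniqueness theorem \cite{S94} for cylindrical tangent cones of area-minimizing hypersurfaces. The cylinders over the two quadratic cones missed by that theorem were treated by Sz\'ekelyhidi \cite{Sz} and Firester--Tsiamis--Wang \cite{FTW}; see Fang--Han \cite{FH} for mean curvature flow. In higher codimension, Simon's results in \cite{S93} assume that the singular set has no gaps, and those of Collins--Li \cite{CL} concern special Lagrangians.

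Lawson--Osserman \cite{LO} built three minimal cones from the Hopf maps $\SS^3\to\SS^2$, $\SS^7\to\SS^4$ and $\SS^{15}\to\SS^8$. Xu--Yang--Zhang \cite{XYZ1} extended the construction to every Hopf fibration $\SS^n\to P^p$ followed by a homothetic minimal immersion of $P$ into a sphere. When the composed map is quadratic, the cone is said to be of type $(n,p,2)$. These cones are the following. Let $\FF=\CC$ or $\HH$ and $N\ge2$, or let $\FF=\OO$ and $N=2$. Put $d=\dim_\RR\FF$ and $n=dN-1$, and let $\cV$ be the space of traceless Hermitian $N\times N$ matrices over $\FF$. Then $\BC_{\FF,N}\subset\FF^N\oplus\cV=\RR^K$ is the cone over the image $M_{\FF,N}$ of
\begin{equation}\label{eq.link}
\Psi(x)=\big(\sqrt c\,x,\ \sqrt s\,f(x)\big),\qquad f(x)=\sqrt{\tfrac N{N-1}}\Big(xx^*-\tfrac1NI\Big),\qquad x\in\SS^n\subset\FF^N,
\end{equation}
where $c=\frac{2N(d-1)}{n(N+1)}$ and $s=1-c$. The cones of \cite{LO} are those with $N=2$. The cone $\BC_{\FF,N}$ is invariant under $G=\mathrm U(N)$, $\mathrm{Sp}(N)\times\mathrm{Sp}(1)$ or $\mathrm{Spin}(9)$, respectively. It is area-minimizing, by Harvey--Lawson \cite{HL} for $\BC_{\CC,2}\subset\RR^7$ and by Xu--Yang--Zhang \cite{XYZ2} in all other cases.

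The cone $\BC_{\CC,2}$ is coassociative. Lotay \cite{Lot} studied its coassociative deformations, and Dimler--Lee \cite{DL} proved that it is strictly stable. Recently Ding--Zhang \cite{DZ} found all nonpositive eigenvalues of its link and proved $(\ddagger)$ for it. They use global frames on $\SS^3$ and explicit matrices of size up to $75$. We know of no such result for any other cone in the class. Our main theorem covers all of them.

\begin{theo}\label{theo.main}
Let $M=M_{\FF,N}\subset\SS^{K-1}$.
\begin{enumerate}
\item The cone $\BC_{\FF,N}$ is integrable. The eigenvalue $0$ has multiplicity $\frac12K(K-1)-\dim G$, and the eigenvalue $-n$ has multiplicity $K$.
\item The only eigenvalue below $-n$ is $-n-\frac n{n+1}$, and it is simple.
\item There are eigenvalues in $(-n,0)$ if and only if $N\ge3$.
\end{enumerate}
The whole spectrum of $\cJ_M$, with multiplicities, is given by the explicit matrices of size at most $4$ in Theorem \ref{theo.spec}.
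\end{theo}

The eigenvalues in (3) are listed in Proposition \ref{prop.low}. For the three classical cones we obtain the following table, whose first row is \cite[Theorem 1.1]{DZ}.
\[
\begin{array}{c|c|c|c|c}
\FF&K&\text{negative eigenvalues}&\text{Morse index}&\text{nullity}\\\hline
\CC&7&-15/4,\ -3&8&17\\
\HH&13&-63/8,\ -7&14&65\\
\OO&25&-255/16,\ -15&26&264
\end{array}
\]

The proof rests on the fact that the normal bundle of $M$ is isomorphic to the trivial bundle with fibre $\cV$. Under this isomorphism the off-diagonal entries of $\cJ_M$ are constant multiples of those of the horizontal Laplacian on $\cV$-valued functions. The spectrum of the latter is known, and it determines these entries. The use of Casimir operators for Jacobi operators is classical, see Ohnita \cite{Oh}. Lara--Loubeau \cite{LL} recently applied it to the Hopf fibrations viewed as harmonic maps.

Theorem \ref{theo.main} implies that all the links are rigid, and it does not extend to the full class of \cite{XYZ1}; see \S\ref{sec.rigid}. Our main application concerns cylinders.

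\begin{theo}\label{theo.cyl}
Let $(\FF,N)\ne(\CC,2)$, $K'\ge K$ and $k\ge1$, and regard $\BC=\BC_{\FF,N}$ as a cone in $\RR^{K'}$. Let $V$ be a stationary integral varifold in a neighborhood of $0\in\RR^{K'}\times\RR^k$. If $\BC\times\RR^k$ with multiplicity one is a tangent cone of $V$ at $0$, then it is the only one. Moreover, for some $\eps'>0$,
\[
\dist(Z,\BC\times\RR^k)\le C|Z|^{1+\eps'}\qquad\text{for }Z\in\spt V\text{ near }0.
\]
If $V$ is stationary in the whole space, uniqueness also holds for the tangent cone at infinity.
\end{theo}

No minimizing property, calibration or no-gap condition is assumed of $V$. As in \cite{S94,Sz}, the point is to show that the distance to the cylinder does not concentrate at its axis. We replace the hypersurface barriers used there by an explicit $(n+1)$-convex function. Such functions are the usual barriers in higher codimension \cite{JT}, and ours is modelled on Lawlor's curvature criterion \cite{Law} as applied in \cite{XYZ2}.

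\begin{rema}
We do not prove Theorem \ref{theo.cyl} for the cone in $\RR^7$, where the question was raised in \cite[Remark 1.2]{DZ}. A barrier of the kind we need does not exist for that cone; see Remark \ref{rema.seven}.
\end{rema}

\section{Notation and Preliminaries}

We write
\[
p=d(N-1),\quad T=2(n+1)=2(p+d),\quad \lambda^2=\frac Tp,\quad h=\frac Tn,\quad \tau=\frac{p+2d}{d-1}.
\]
Then $\tau>3$, and
\begin{equation}\label{eq.const}
c=\frac h\tau,\qquad \lambda^2s=(\tau-1)c,\qquad \frac{\lambda^2-1}\tau=\frac{d-1}p,\qquad (d-1)(\tau-1)=n+2 .
\end{equation}
Hermitian matrices act on $\FF^N=\RR^{n+1}$ as symmetric operators, and we use the inner product $d^{-1}\tr_\RR(AB)$. For $|x|=1$, the matrix $xx^*$ is the projection onto the $\FF$-line $\ell$ through $x$. The unit spheres of these lines are the fibres of the Hopf fibration $\SS^n\to P$, and the horizontal space at $x$ is $\ell^\perp$. We denote horizontal and vertical frames, orthonormal for the round metric, by $e_1,\dots,e_p$ and $U_1,\dots,U_{d-1}$.

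For $X\in\ell^\perp$ and $z\in\ell$ put $X\cdot z=(Xz^*+zX^*)/\sqrt2$, so that $|X\cdot z|=|X||z|$. Put $\hat X=X\cdot x$. Then $f_*X=\lambda\hat X$. The trivial bundle over $\SS^n$ with fibre $\cV$ splits as
\begin{equation}\label{eq.split}
\cV=\RR f\oplus\cT\oplus\cS .
\end{equation}
Here $\cT=\{\hat X\}$ is identified with the horizontal bundle, and $\cS$ consists of the traceless Hermitian matrices on $\ell^\perp$. Thus $\cS=0$ if $N=2$. The summands are constant along each fibre. Let $\nabla$ be the connection induced on them by projection. For horizontal $X,Y$,
\[
\partial_Y\hat X=\widehat{\nabla_YX}-\lambda\ang{X,Y}f+\beta_YX,
\]
where $\beta_YX$ is the $\cS$-component of $(XY^*+YX^*)/\sqrt2$. The tensor $\beta$ is parallel and traceless, and $\ang{\beta_YX,S}=\sqrt2\ang{SX,Y}$. Hence
\begin{equation}\label{eq.beta}
\sum_i\beta_{e_i}\beta_{e_i}^*=2d\ \text{ on }\cS,\qquad \sum_i\beta_{e_i}^*\beta_{e_i}=b:=\frac{(p-d)(p+2)}p\ \text{ on }\cT .
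\end{equation}
The second formula follows from the first by taking traces, since $\dim\cS=\frac12(N-2)(p+2)$.

For a function $\xi$, $\nabla\xi$ denotes the horizontal gradient. We put $DX=\sum_i\beta_{e_i}\nabla_{e_i}X$, and write $\Delta_H$ and $\Delta_V$ for the horizontal and vertical Laplacians of $\nabla$.

Finally, $\cJ_M=\Delta^\perp+\tilde B+n$, where $\tilde BZ=\sum\ang{B_{ij},Z}B_{ij}$ is formed from the second fundamental form $B$ of $M$ in the sphere. Normal parts of Killing fields have eigenvalue $0$, and normal parts of constant vectors have eigenvalue $-n$ \cite{Simons}.

\section{Harmonic functions on spheres and Hopf maps}

A section has \emph{vertical degree} $m$ if $-\Delta_V$ acts on it as $m(m+d-2)$. Let $\cY_m$ be the space of complex spherical harmonics of degree $m$ on a fibre. For $\FF=\CC$ we keep only one of the two conjugate characters in $\cY_m$, and we list all representations up to complex conjugation.

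Let $L_z:\cT\to\ell^\perp$ be the adjoint of $X\mapsto X\cdot z$. It is linear in $z$, and it is an isometry when $|z|=1$. For vertical $U$ the operator $A_U=L_x^*L_U$ is therefore skew, with $A_U^2=-|U|^2$. A horizontal field, viewed in $\RR^{n+1}$, satisfies $\partial_UX=\nabla_UX+A_UX$. Put
\[
\cD=\sum_aA_{U_a}\nabla_{U_a}.
\]
On a fibre, $\cD=L_x^*\mathsf D-x\cdot\partial$, where $\mathsf D=\sum L_{z_i}\partial_{z_i}$ is the Dirac operator of $\ell$ and $\{z_i\}$ is an orthonormal basis of $\ell$. By the Fischer decomposition, a $\cT$-valued homogeneous harmonic polynomial of degree $m$ is $L_x^*\psi_{m-1}+\psi_m$, with $\psi_i$ monogenic of degree $i$. Since $\mathsf D(L_x^*\psi_{m-1})=(2m+d-2)\psi_{m-1}$, we get $\cY_m\otimes\cT=\cT_m^+\oplus\cT_m^-$, where $\cD$ acts on $\cT_m^\pm$ by
\[
w_+=m+d-2,\qquad w_-=-m .
\]
For $\FF=\CC$ and $m=0$ we let $\cT_0^\pm$ be the two conjugate summands of $\cT\otimes\CC$.

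Write $P=G_0/K_0$, where $(G_0,K_0)$ is one of
\[
(\mathrm U(N),\mathrm U(N-1)\times\mathrm U(1)),\qquad(\mathrm{Sp}(N),\mathrm{Sp}(N-1)\times\mathrm{Sp}(1)),\qquad(\mathrm{Spin}(9),\mathrm{Spin}(8)).
\]
For $\FF=\HH$, the extra factor $\mathrm{Sp}(1)$ of $G$ acts on sections of vertical degree $m$ through $\mathrm{Sym}^m$. It only contributes a multiplicity $m+1$, and we suppress it. The highest weights under $K_0$ are
\[
\begin{array}{c|c|c|c|c}
&\cY_m&\cT_m^+&\cT_m^-&\cY_m\otimes\cS\\\hline
\CC&(0;m)&(\epsilon_1;m-1)&(-\epsilon_{N-1};m+1)&(\epsilon_1-\epsilon_{N-1};m)\\
\HH&(0;m)&(\epsilon_1;m-1)&(\epsilon_1;m+1)&(\epsilon_1+\epsilon_2;m)\\
\OO&\frac m2(1,1,1,1)&\frac m2(1,1,1,1)-\epsilon_4&\frac m2(1,1,1,1)+\epsilon_1&
\end{array}
\]
For $m\ge1$, the summand $\cT_m^+$ is recognized as the one occurring in $\cY_{m-1}\otimes\ell^\perp$. We denote components in the four columns by $\xi$, $X^+$, $X^-$ and $S$.

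The spherical harmonics on $\SS^n$ of degree $m+2j$ and vertical degree $m$ form an irreducible module $\cH_{j,m}$. Its highest weight $\Lambda_{j,m}$ is $(j+m,0,\dots,0,-j)$, $(j+m,j,0,\dots,0)$ or $(j+\frac m2,\frac m2,\frac m2,\frac m2)$, respectively. On it, $-\Delta_H$ equals
\[
H_{j,m}=(m+2j)(m+2j+n-1)-m(m+d-2)=pm+2j(2j+2m+n-1).
\]
By a \emph{block} we mean the multiplicity space of an irreducible $G$-module in the space of complex sections of \eqref{eq.split}.

\begin{lemm}\label{lemm.blocks}
The blocks are those in the following table. They have vertical degree $m$ and highest weight $\Lambda_{j,m}+\omega$, where $j,m\ge0$, and each listed component has dimension one.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\text{range}&\omega\ (\CC)&\omega\ (\HH)&\omega\ (\OO)&\text{components}\\\hline
\mathrm I&&0&0&0&\xi,X^+,X^-,S\\
\mathrm{II}^+&m\ge2;\ j=0\text{ if }\FF=\CC&\epsilon_2-\epsilon_1&\epsilon_2-\epsilon_1&-\epsilon_4&X^+\\
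\mathrm{II}^-&j\ge1&\text{none}&\epsilon_1-\epsilon_2&\epsilon_2&X^-\\
\mathrm{III}^+&N\ge3,\ m\ge1&\epsilon_2-\epsilon_N&\epsilon_2+\epsilon_3&\text{none}&X^+,S\\
\mathrm{III}^-&N\ge3,\ j\ge1&\epsilon_1-\epsilon_{N-1}&\epsilon_1+\epsilon_3&\text{none}&X^-,S\\
\mathrm{IV}&N\ge4,\ j\ge1&\epsilon_2-\epsilon_{N-1}&\epsilon_3+\epsilon_4&\text{none}&S
\end{array}
\]
In type $\mathrm I$, $X^-$ is present only if $j\ge1$, and $S$ only if $j\ge1$ and $N\ge3$. The component $X^+$ is present only if $m\ge1$, or if $\FF=\CC$ and $j\ge1$.

For each block there is a number $H$ such that $-\Delta_H$ acts on $\xi$, $X^\pm$ and $S$ by
\begin{equation}\label{eq.cas}
H,\qquad H-(p+3d-4)+4w_\pm,\qquad H-2p .
\end{equation}
\end{lemm}

\begin{proof}
By Frobenius reciprocity we must find the weights $\Lambda$ whose restriction to $K_0$ contains a weight from the first table. For $\mathrm U(N)$ and $\mathrm{Spin}(9)$ the branching is multiplicity free and is given by interlacing \cite[Chapter 8]{GW}. For $\mathrm{Sp}(N)$ we use Lepowsky's rule in the form of \cite{WY}. The multiplicity space of the $\mathrm{Sp}(N-1)$-type $\mu$ in $\Lambda$ is the $\mathrm{Sp}(1)$-module $\bigotimes_{i=1}^N\mathrm{Sym}^{r_i}$, where
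\[
r_i=\min(\Lambda_i,\mu_{i-1})-\max(\Lambda_{i+1},\mu_i),\qquad \mu_0=\infty,\quad\mu_N=\Lambda_{N+1}=0,
\]
and it is zero if some $r_i<0$. Applying these rules to the four columns gives the list. For $\FF=\CC$, the blocks $\mathrm{III}^+$ with $m=0$ are omitted because they are conjugate to blocks $\mathrm{III}^-$.

The transvections of $P$ at $\ell$ move the points of the fibre along horizontal geodesics, and they induce parallel transport in $\cT$ and $\cS$. Hence $-\Delta_H=\mathrm{Cas}_{G_0}-\mathrm{Cas}_{K_0}$. The Casimir value of a weight $\mu$ is $2\ang{\mu,\mu+2\rho}$ for $\FF=\CC,\HH$, and $4\ang{\mu,\mu+2\rho}$ for $\FF=\OO$. This normalization gives $-\Delta_H=p$ on linear functions, as it must. By the first table, the Casimir values of $\cT_m^\pm$ and $\cY_m\otimes\cS$ exceed that of $\cY_m$ by $p+3d-4-4w_\pm$ and $2p$.
\end{proof}

\section{The Jacobi operator on the links}

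The metric induced by $\Psi$ is $h$ times the round metric on horizontal vectors, and $c=h/\tau$ times the round metric on vertical vectors. The normal space of $M$ in $\SS^{K-1}$ is the orthogonal sum of the spaces spanned by
\[
\be=(\sqrt s\,x,-\sqrt c\,f),\qquad \nu(X)=\tau^{-1/2}\big(\sqrt{\tau-1}\,X,-\hat X\big),\qquad (0,S).
\]
So $\xi\be+\nu(X)+S\mapsto\xi f+\hat X+S$ is an equivariant isometry from the normal bundle onto \eqref{eq.split}. We consider the two operators
\[
\cA=-h(\Delta^\perp+\tilde B)=T-h\cJ_M,\qquad \cF=-\Delta_H\ \text{ acting componentwise on $\cV$-valued functions}.
\]
An eigenvalue $\zeta$ of $\cA$ corresponds to the eigenvalue $\mu=(\zeta-T)/h$ of $\cJ_M$. Thus $\zeta=0$ and $\zeta=T$ correspond to $\mu=-n$ and $\mu=0$.

\begin{prop}\label{prop.oper}
Put $\Delta_\tau=\Delta_H+\tau\Delta_V$. In the components $(\xi,X,S)$,
\[
\cA=\begin{pmatrix}-\Delta_\tau-2&-\frac{2\lambda}{\sqrt h}\nabla^*&0\\[2pt]
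-\frac{2\lambda}{\sqrt h}\nabla&-\Delta_\tau-2(\tau-1)\cD+p-d+4&\frac2{\sqrt\tau}D^*\\[2pt]
0&\frac2{\sqrt\tau}D&-\Delta_\tau-2d+\frac{4d}\tau\end{pmatrix},
\]
\[
\cF=\begin{pmatrix}-\Delta_H+T&-2\lambda\nabla^*&0\\
-2\lambda\nabla&-\Delta_H+p-d+4&-2D^*\\
0&-2D&-\Delta_H+2d\end{pmatrix}.
\]
\end{prop}

\begin{proof}
Let $X,Y$ be horizontal and $U,U'$ vertical. Differentiating $\Psi$ twice and using \eqref{eq.const} gives
\begin{gather*}
B(U,U')=-\sqrt{cs}\,\ang{U,U'}\be,\qquad B(X,U)=\sqrt{c(1-1/\tau)}\,\nu(A_UX),\\
B(X,Y)=\sqrt{cs}\,(\lambda^2-1)\ang{X,Y}\be+\lambda\sqrt s\,\beta_YX .
\end{gather*}
By \eqref{eq.const} and \eqref{eq.beta}, $h\tilde B$ acts on the three summands by the scalars
\begin{equation}\label{eq.Btilde}
n+2,\qquad 2(d-1)(1-1/\tau),\qquad 2d(1-1/\tau).
\end{equation}
For $Z=\xi\be+\nu(X)+S$, the components of the normal derivative are
\begin{align*}
\nabla^\perp_YZ&=\Big(Y\xi-\tfrac\lambda{\sqrt h}\ang{X,Y},\ \ \nabla_YX+\tfrac\lambda{\sqrt h}\xi Y+\tfrac1{\sqrt\tau}\beta_Y^*S,\ \ \nabla_YS-\tfrac1{\sqrt\tau}\beta_YX\Big),\\
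\nabla^\perp_UZ&=\big(U\xi,\ \ \nabla_UX+(1-1/\tau)A_UX,\ \ \nabla_US\big).
\end{align*}
The quadratic form of $\cA$ is the integral of $\sum_i|\nabla^\perp_{e_i}Z|^2+\tau\sum_a|\nabla^\perp_{U_a}Z|^2-h\ang{\tilde BZ,Z}$. We expand it and integrate by parts, using \eqref{eq.beta} and $\lambda^2/h=n/p$. This gives the stated matrix. Its middle constant arises as
\[
\frac np+\frac b\tau+\frac{(d-1)(\tau-1)(\tau-3)}\tau=p-d+4,
\]
which follows from $b+3(d-1)=(p+2d)(p-1)/p$. The same computation with
\[
\partial_Y(\xi f+\hat X+S)=\big(Y\xi-\lambda\ang{X,Y},\ \nabla_YX+\lambda\xi Y-\beta_Y^*S,\ \nabla_YS+\beta_YX\big)
\]
and $\lambda^2+b=p-d+4$ gives $\cF$.
\end{proof}

\section{Spectra of the Jacobi operator}

For $j,m\ge0$ put
\begin{gather*}
E=E_{j,m}=H_{j,m}+\tau m(m+d-2),\qquad \chi=\frac{8(p-d)}{p\tau},\\
R_+=(2j+p)(2j+2m+d-2),\qquad R_-=2j(2j+2m+n-1).
\end{gather*}
Put $\vartheta_+=\frac m{2m+d-2}$ and $\vartheta_-=1-\vartheta_+$, with $\vartheta_\pm=\frac12$ when $d=2$. Note that $R_-=H_{j,m}-pm$ and $R_+=H_{j,m}+p(m+d-2)$.

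\begin{theo}\label{theo.spec}
In suitable orthonormal bases, $\cA$ acts on the blocks of Lemma \ref{lemm.blocks} as follows.

\noindent Type $\mathrm I$, with the rows and columns of absent components deleted:
\[
\begin{pmatrix}E-2&a_+&a_-&0\\
a_+&E-2(\tau-3)w_+-4(d-2)&0&g_+\\
a_-&0&E-2(\tau-3)w_--4(d-2)&g_-\\
0&g_+&g_-&E-T+\frac{4d}\tau\end{pmatrix},
\]
where $a_\pm=\big(\frac{4n}p\vartheta_\pm R_\pm\big)^{1/2}$ and $g_\pm=(\chi\vartheta_\pm R_\mp)^{1/2}$.

\noindent Type $\mathrm{II}^\pm$: the scalar $E-2(\tau-1)w_\pm$.

\noindent Type $\mathrm{III}^+$, with $g^2=\frac4\tau(2j+2m+p)(2j+d)$:
\[
\begin{pmatrix}E+4j+2p-2(\tau-3)w_+-4(d-2)&g\\ g&E+4j-2d+\frac{4d}\tau\end{pmatrix}.
\]
Type $\mathrm{III}^-$, with $g^2=\frac4\tau(2j+p-d+2)(2j+2m+2d-2)$:
\[
\begin{pmatrix}E+4j+2p+2(\tau-1)m-2(d-2)&g\\ g&E+4j+4m-4+\frac{4d}\tau\end{pmatrix}.
\]
Type $\mathrm{IV}$: the scalar $E-4d(1-1/\tau)$.

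Each eigenvalue of a block contributes the dimension of the $G_0$-module with highest weight $\Lambda_{j,m}+\omega$ to the multiplicity. This dimension is multiplied by $m+1$ if $\FF=\HH$, and by $2$ if $\FF=\CC$ and the module is not self-conjugate.
\end{theo}

\begin{proof}
Fix a block, let $H$ be as in \eqref{eq.cas}, and put $E'=H+\tau m(m+d-2)$. By Proposition \ref{prop.oper}, the diagonal entries at $\xi,X^+,X^-,S$ are
\begin{align}
\cF-H:&\qquad T,\quad 4m,\quad -4(m+d-2),\quad -2(p-d),\label{eq.diagF}\\
\cA-E':&\qquad -2,\quad -2(\tau-3)w_\pm-4(d-2),\quad -T+4d/\tau .\label{eq.diagA}
\end{align}
There is no entry between $X^+$ and $X^-$. After a change of sign of $S$, the off-diagonal entries of $\cA$ are those of $\cF$, divided by $\sqrt h$ in the row of $\xi$ and by $\sqrt\tau$ in the row of $S$. It remains to find $H$ and the off-diagonal entries of $\cF$.

The operator $\cF$ equals $H_{j',m}$ on $\cH_{j',m}\otimes\cV$. The multiplicity of a highest weight $\Lambda$ in this tensor product is at most the multiplicity of the weight $\Lambda-\Lambda_{j',m}$ in $\cV$. For our block this weight is $\omega+(j-j')\theta$, where $\theta=\Lambda_{1,0}$ is the highest weight of $\cV$. Nonzero weights of $\cV$ are simple. We draw three conclusions.

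\emph{Types $\mathrm{II}^\pm$ and $\mathrm{IV}$.} Only $j'=j$ is possible. So the single entry of $\cF$ is $H_{j,m}$. This determines $H$ by \eqref{eq.diagF}, and \eqref{eq.diagA} gives the result.

\emph{Types $\mathrm{III}^\pm$.} Only $j'=j$ and $j'=j+1$ are possible, each at most once. So $\cF$ has the eigenvalues $H_{j,m}$ and $H_{j+1,m}=H_{j,m}+8j+4m+T$. Its trace gives
\[
H-H_{j,m}=4j+2p\quad(\mathrm{III}^+),\qquad H-H_{j,m}=4j+4m+2p+2(d-2)\quad(\mathrm{III}^-).
\]
Since $\det(\cF-H_{j,m})=0$, the squared modulus of the off-diagonal entry of $\cF$ is
\[
(4j+4m+2p)(4j+2d)\qquad\text{or}\qquad(4j+2p-2d+4)(4j+4m+4d-4),
\]
respectively.

\emph{Type $\mathrm I$.} Here $H=H_{j,m}$. Besides $j'=j$, only $j'=j\pm1$ are possible, each at most once. So $\cF-H$ has rank at most $2$. Let $\alpha_\pm\ge0$ be its entries between $\xi$ and $X^\pm$, and let $\gamma_\pm$ be those between $S$ and $X^\pm$. Since $\nabla^*\nabla=-\Delta_H$ on functions,
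\begin{equation}\label{eq.sumalpha}
\alpha_+^2+\alpha_-^2=4\lambda^2H .
\end{equation}
If $S$ is present, the principal submatrix on $(\xi,S)$ is invertible, so its Schur complement vanishes:
\begin{equation}\label{eq.schur}
\frac{|\gamma_+|^2}{2(p-d)}=\frac{\alpha_+^2}T-4m,\qquad \frac{|\gamma_-|^2}{2(p-d)}=\frac{\alpha_-^2}T+4(m+d-2),\qquad \frac{\gamma_+\bar\gamma_-}{2(p-d)}=\frac{\alpha_+\alpha_-}T .
\end{equation}
If both $X^\pm$ are present, eliminating $\gamma_\pm$ gives
\[
(m+d-2)\alpha_+^2-m\alpha_-^2=4Tm(m+d-2).
\]
For $N=2$ the same relation is the equation $\det(\cF-H)=0$. Together with \eqref{eq.sumalpha} it yields $\alpha_\pm^2=4\lambda^2\vartheta_\pm R_\pm$. For $d=2$ and $m=0$ the relation is empty, and we use instead that $\alpha_+=\alpha_-$ by complex conjugation. If only one of $X^\pm$ is present, \eqref{eq.sumalpha} alone gives the formula. Now \eqref{eq.schur} gives $|\gamma_\pm|^2=\tau\chi\vartheta_\pm R_\mp$, and it shows that both $\gamma_\pm$ can be taken nonnegative.
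\end{proof}

\begin{prop}\label{prop.low}
The eigenvalues $\zeta\le T$ of $\cA$ are as follows. Each is simple in its block, and subscripts denote $(j,m)$.
\begin{enumerate}
\item $\zeta=-2$ in $\mathrm I_{0,0}$.
\item $\zeta=0$ in $\mathrm I_{0,1}$ and $\mathrm I_{1,0}$.
\item $\zeta=T$ in those of $\mathrm I_{0,1}$, $\mathrm I_{1,1}$, $\mathrm{II}^+_{0,2}$, $\mathrm{II}^-_{1,0}$, $\mathrm{III}^+_{0,1}$, $\mathrm{III}^-_{1,0}$ that exist, and in $\mathrm I_{1,0}$ if $\FF=\CC$.
\item The following values in $(0,T)$.
\begin{itemize}
\item For $N\ge3$, in $\mathrm I_{1,0}$: the smaller root of $(\zeta-2n-2\lambda^2)(\zeta-2b-\frac{4d}\tau)=4\lambda^2b$. Its multiplicity is $\dim\cV$.
\item For $N\ge3$, in $\mathrm{III}^+_{0,1}$: $\zeta=T-4d+2+\frac{4d}\tau$. Its multiplicity is $N(N+1)(N-2)$ for $\CC$ and $\frac43N(2N+1)(N-2)$ for $\HH$.
\item For $N\ge4$, in $\mathrm{IV}_{1,0}$: $\zeta=T-4d+\frac{4d}\tau$. Its multiplicity is $\frac14N^2(N+1)(N-3)$ for $\CC$ and $\binom{2N}4-\binom{2N}2$ for $\HH$.
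\end{itemize}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop.low} and Theorem \ref{theo.main}]
Appendix \ref{app} proves the proposition, except that for $\mathrm I_{1,1}$ it only shows that there is at most one eigenvalue $\le T$, and that it is nonnegative. In particular the least eigenvalue is $-2$. It is simple, with eigenfunction $\be$, and it corresponds to $\mu=-n-\frac n{n+1}$.

We next find the Killing fields tangent to $M$. Their flows preserve $\be$, because its eigenvalue is simple. So they preserve the splitting $\FF^N\oplus\cV$, since $(x,0)=\sqrt c\,\Psi+\sqrt s\,\be$. Such an isometry is a pair $(g_1,g_2)$ with $f\circ g_1=g_2\circ f$. Thus $g_1$ is a symmetry of the Hopf fibration, and it determines $g_2$. The Lie algebra of these symmetries is the Lie algebra $\mathfrak g$ of $G$ \cite{GWZ}. Hence the Killing Jacobi fields form a module isomorphic to $\mathfrak{so}(K)/\mathfrak g$.

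Now $\mathfrak{so}(K)=\Lambda^2\FF^N\oplus(\FF^N\otimes\cV)\oplus\Lambda^2\cV$. Denoting modules by their blocks and omitting those that do not exist, the standard decompositions are
\begin{gather*}
\Lambda^2\FF^N=\mathfrak g\oplus\mathrm{II}^+_{0,2},\qquad \FF^N\otimes\cV=\mathrm I_{0,1}\oplus\mathrm I_{1,1}\oplus\mathrm{III}^+_{0,1},\\
\Lambda^2\cV=\mathrm{III}^-_{1,0}\oplus\begin{cases}\mathrm I_{1,0}&\FF=\CC,\\ \mathrm{II}^-_{1,0}&\FF=\HH,\OO.\end{cases}
\end{gather*}
So $T$ is an eigenvalue in $\mathrm I_{1,1}$, which completes the proposition. Comparing with (3), we see that the Killing Jacobi fields fill the kernel of $\cJ_M$.

By (2), the eigenspace of $-n$ is isomorphic to $\FF^N\oplus\cV$ and has dimension $K$. The normal parts of constant vectors lie in it. They span a space of dimension $K$, because the cone is not invariant along any line. This proves $(\ddagger)$ and Theorem \ref{theo.main}.
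\end{proof}

\begin{rema}
For $(\FF,N)=(\CC,2)$, the operator $\cA-8$ is the operator $L$ of \cite{DZ}. For instance, $\mathrm I_{2,0}$ gives $16$ and $15\pm\sqrt{145}$, and $\mathrm I_{1,2}$ gives $36$ and $35\pm\sqrt{265}$. These agree with the machine computation in \cite[Appendix C]{DZ}.
\end{rema}

\section{Rigidity of the links}\label{sec.rigid}

Suppose that all Jacobi fields of a closed embedded minimal submanifold of a sphere are Killing. Then, by \cite[Theorem 6.4]{DZ}, every minimal normal graph over it with sufficiently small $C^2$ norm is congruent to it. Theorem \ref{theo.main} therefore gives:

\begin{coro}
Every minimal submanifold of $\SS^{K-1}$ sufficiently $C^2$-close to $M_{\FF,N}$ is congruent to $M_{\FF,N}$.
\end{coro}

\begin{rema}
Both this corollary and $(\ddagger)$ can fail when $f$ has higher degree, because of the moduli of examples observed in \cite{XYZ1}. Let $f_0$ be the Hopf map $\SS^7\to\SS^4$ followed by the standard minimal immersion $\SS^4\to\SS^{54}$ of degree $4$. Let $M_0$ be the corresponding link, given by \eqref{eq.link} with suitable $c$ and $s$. By do Carmo--Wallach \cite{dCW}, there is a traceless symmetric $A\ne0$ such that the maps $f_t=(I+tA)^{1/2}f_0$ are sphere-valued and induce the same metric for small $t$. So the links $M_t$ are minimal. The average of $qq^t$ over $q\in M_t$ is $\frac c8I\oplus\frac s{55}(I+tA)$. Its spectrum changes with $t$, so $M_0$ is not rigid. By the theorem just quoted, $M_0$ has a Jacobi field that is not Killing.
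\end{rema}

\section{Uniqueness of cylindrical tangent cones}

In this section $n\ge5$, which excludes only $(\CC,2)$. We regard $\BC$ as a cone in $\RR^{K'}$. On the extra normal directions, $\cA=-\Delta_\tau$ has the eigenvalues $E_{j,m}$. These are at most $T$ only for the constants and the coordinate functions of $\Psi$. So parts (1) and (2) of Theorem \ref{theo.main} persist, apart from the multiplicities in (1). Put
\[
a=\frac{n+1}2,\qquad \sigma^2=\frac{n+2}h=\frac{n(n+2)}{2(n+1)}<a .
\]
By \eqref{eq.Btilde}, the principal curvatures $\kappa_i$ of $M$ in any unit normal direction satisfy $\sum\kappa_i=0$ and $\sum\kappa_i^2\le\sigma^2$.

\subsection{A barrier}

\begin{lemm}\label{lemm.reach}
For $q,q'\in M$, the projection of $q'$ onto $N_qM$ has length at most $\sigma(1-\ang{q,q'})$.
\end{lemm}

\begin{proof}
Let $q=\Psi(x)$ and $q'=\Psi(z+X)$, with $z\in\ell$ and $X\in\ell^\perp$. Put $u=1-\ang{x,z}$ and $\eta=\lambda^2|X|^2/2$. Then $f(z+X)=(1-\eta)f(x)+\lambda X\cdot z+S$ with $|S|\le\eta$. Hence $1-\ang{q,q'}=cu+s\eta$. The squared lengths of the three normal components of $q'$ are
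\[
cs(\eta-u)^2,\qquad \frac{\lambda^2s}\tau|X|^2|x-z|^2\le\frac{4cs}h\eta u\le2cs\,\eta u,\qquad s|S|^2\le s\eta^2 .
\]
Their sum is at most $csu^2+s(1+c)\eta^2$. So it suffices to have $\sigma^2c\ge s$ and $\sigma^2s\ge1+c$. The first inequality follows from \eqref{eq.const} and $h<\lambda^2$. For the second, $c$ decreases and $\sigma$ increases with $N$. It is thus enough to check the first case for each $\FF$, where $(c,\sigma^2)=(\frac3{10},\frac{35}{12})$, $(\frac47,\frac{63}{16})$ and $(\frac{28}{45},\frac{255}{32})$.
\end{proof}

Consider the points $z=\varrho q+\delta\nu$, where $q\in M$, $\nu\in N_qM$ is a unit vector, and $t:=\delta/\varrho\in[0,1/\sigma)$. By the lemma, $q$ is the unique maximum point of $\ang{z,\cdot}$ on $M$. Also $|\kappa_i|t<1$. So $(\varrho,q,\delta\nu)$ are smooth coordinates on a conical neighborhood of $\BC\setminus\{0\}$, and $\delta=\dist(z,\BC)$ there.

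On a sphere $|z|=\mathrm{const}$, the function $\delta\varrho^a$ is largest at $t=a^{-1/2}<1/\sigma$. Define
\[
\phi(z)=\delta\varrho^a\quad\text{where }t\le a^{-1/2},\qquad \phi(z)=c_a|z|^{a+1}\quad\text{elsewhere},
\]
with $c_a$ chosen to make $\phi$ continuous. Then $\phi$ is locally Lipschitz, homogeneous of degree $a+1$, and comparable to $|z|^a\dist(z,\BC)$. For even $Q\ge2$, the function $W=\phi^Q$ is locally $C^{1,1}$.

\begin{lemm}\label{lemm.barrier}
For large even $Q$ there is $c_0>0$ such that, almost everywhere, the sum of the $n+1$ smallest eigenvalues of $\Hess W$ is at least $c_0|z|^{-2}W$.
\end{lemm}

\begin{proof}
This is clear where $W$ is a power of $|z|$. So let $\varrho=1$ and $0<t<a^{-1/2}$. We have $\nabla\varrho=q$ and $\nabla\delta=\nu$. On the $i$-th principal direction, $\Hess\varrho=1/(1-\kappa_it)$ and $\Hess\delta=-\kappa_i/(1-\kappa_it)$. On the normal directions orthogonal to $\nu$, $\Hess\delta=1/t$. All other entries vanish. Hence the eigenvalues of $\Hess W/(QW)$ are the numbers
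\[
\mu_i=\frac{at-\kappa_i}{t(1-\kappa_it)}\quad(1\le i\le n),
\]
the number $t^{-2}$, and the two eigenvalues of
\[
\begin{pmatrix}Qa^2-a&Qa/t\\ Qa/t&(Q-1)/t^2\end{pmatrix}.
\]
This matrix has determinant in $(-Qa(a+1)t^{-2},0)$ and trace at least $(Q-1)(a^2+t^{-2})$. So one of its eigenvalues is at least $t^{-2}$. The other is negative and at least $-\frac Q{Q-1}\frac{a(a+1)}{1+a^2t^2}$.

Since $at^2\le1$, we have $\mu_i\le t^{-2}$. So the $n+1$ smallest eigenvalues are this negative one and the $\mu_i$. Using $\sum\kappa_i=0$ and $\sigma^2<a$,
\[
\sum\mu_i=na-(1-at^2)\sum\frac{\kappa_i^2}{1-\kappa_it}\ge na-\sigma^2(1+\sigma t).
\]
By compactness it now suffices to prove
\begin{equation}\label{eq.ode}
\frac{a(a+1)}{1+a^2t^2}+\sigma^2(1+\sigma t)<a(2a-1)\qquad\text{for }0\le t\le a^{-1/2}.
\end{equation}
If $a\ge4$, the left side is less than $a(a+1)+2a\le a(2a-1)$. The remaining case is $a=3$, where $\sigma^2=\frac{35}{12}$ and $\sigma^3<5$. There \eqref{eq.ode} follows from
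\[
\frac{108t^2}{1+9t^2}+\frac1{12}>5t .
\]
For $t\le\frac16$ the left side is at least $86t^2+\frac1{12}>5t$. For $\frac16\le t\le3^{-1/2}$ it is at least $14t$.
\end{proof}

We write $Z=(z,y)\in\RR^{K'}\times\RR^k$ and $\BC_k=\BC\times\RR^k$. We regard $\phi$ and $W$ as functions of $Z$.

\begin{lemm}[Non-concentration]\label{lemm.nonconc}
Let $V$ be a stationary integral $(n+1+k)$-varifold in $B_4$. Then for $0<r<1$,
\[
\sup_{\spt V\cap B_1}W\le C\int_{B_2\cap\{|z|>r\}}W\,d\mu_V+Cr^2\sup_{\spt V\cap B_3}W,
\]
where $C$ depends only on $\BC_k$ and an upper bound for the mass of $V$.
\end{lemm}

\begin{proof}
Any $n+1+k$ eigenvalues of $\Hess_ZW$ include at least $n+1$ eigenvalues of $\Hess_zW$. By Lemma \ref{lemm.barrier}, the $(n+1)$-th smallest eigenvalue of $\Hess_zW$ is nonnegative. Hence $\tr_\Pi\Hess W\ge c_0|z|^{-2}W$ almost everywhere, for every $(n+1+k)$-plane $\Pi$. The mollifications of $W$ satisfy the mollified inequality everywhere. We use them in the next two steps and pass to the limit.

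First, they are subharmonic on $V$. The mean value inequality \cite{MS} gives $\sup_{\spt V\cap B_1}W\le C\int_{B_2}W\,d\mu_V$. Second, let $\psi\ge0$ be a cutoff supported in $B_3$ and equal to $1$ on $B_2$. The first variation along $\psi\nabla W-W\nabla\psi$ gives
\[
c_0\int\psi|z|^{-2}W\,d\mu_V\le C\int W|\Hess\psi|\,d\mu_V .
\]
So the integral of $W$ over $B_2\cap\{|z|\le r\}$ is at most $Cr^2\sup_{\spt V\cap B_3}W$.
\end{proof}

\subsection{Jacobi fields on the cylinder}

To an eigenvalue $\zeta$ of $\cA$ we attach the larger root $\gamma$ of $\gamma(\gamma+n-1)=\zeta/h$. Since $\zeta\ge-2$, every $\gamma$ exceeds $-1$. As $a\le n-2$, it follows that
\begin{equation}\label{eq.room}
a<n-1+\gamma .
\end{equation}
The numbers $\gamma+i$, with $i=0,1,2,\dots$, form a discrete set. Fix $\eps\in(0,1)$ smaller than the distance from $1$ to the other elements of this set.

\begin{lemm}\label{lemm.liouville}
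Let $u$ be a Jacobi field on the regular part of $\BC_k$ such that
\[
|u|\le C|z|^{-a}|Z|^{a+1}\max(|Z|,|Z|^{-1})^\eps .
\]
Then $u=(AZ)^\perp$ for some $A\in\mathfrak{so}(K'+k)$.
\end{lemm}

\begin{proof}
We separate variables as in \cite{S94,S21}. Let $r=|z|$, and let $\Phi$ be an eigenfunction of $\cA$ with exponent $\gamma$. Then $v(r,y)=r^{-\gamma}\ang{u(r\,\cdot,y),\Phi}_{L^2(M)}$ satisfies
\[
v_{rr}+\frac\varsigma rv_r+\Delta_yv=0,\qquad \varsigma=n+2\gamma .
\]
By interior estimates, $|v|+r|\nabla v|+r^2|\nabla^2v|\le Cr^{-a-\gamma}$, locally uniformly for $Z\ne0$.

Use polar coordinates $(R,\theta)$ in the half-space $\{r>0\}$. The angular part of this operator is symmetric for the weight $\theta_r^\varsigma$ on the half-sphere. It has a complete system of eigenfunctions $\psi$ that are polynomials in $\theta_y$. Those of degree $i$ have eigenvalue $i(i+\varsigma+k-1)$. Put
\[
v_\psi(R)=\int v(R\theta)\,\psi(\theta)\,\theta_r^\varsigma\,d\theta .
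\]
The boundary terms in Green's formula are $O(r^{n-1+\gamma-a})$, and they vanish in the limit by \eqref{eq.room}. So $v_\psi=c_1R^i+c_2R^{1-\varsigma-k-i}$.

On the other hand, $|v_\psi|\le CR^{1-\gamma}\max(R,R^{-1})^\eps$. This forces $c_2=0$, and it forces $c_1=0$ unless $\gamma+i=1$. Since $\gamma>-1$, only $(\gamma,i)=(1,0)$ and $(0,1)$ remain. Thus $u=r\Phi_0+\sum y_l\Phi_l$, where $\Phi_0$ has eigenvalue $0$ for $\cJ_M$ and the $\Phi_l$ have eigenvalue $-n$. Now apply $(\ddagger)$.
\end{proof}

\subsection{Decay of the excess}

Let $\cO$ be the compact manifold of all rotations of $\BC_k$. For $\BD\in\cO$ let $\phi_\BD$ be the corresponding rotation of $\phi$. Since $\phi$ is locally Lipschitz and homogeneous,
\begin{equation}\label{eq.lip}
|\phi_\BD(Z)-\phi_{\BD'}(Z)|\le C\dist_\cO(\BD,\BD')|Z|^{a+1}.
\end{equation}
Define the excess by
\[
\cE(V,\BD,r)=r^{-a-1}\sup_{\spt V\cap B_r}\phi_\BD,\qquad \cE(V,r)=\min_{\BD\in\cO}\cE(V,\BD,r).
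\]
Suppose that $V$, rescaled by $r^{-1}$, is close in $B_4$ to a multiplicity one element of $\cO$. Then minimizers $\BD_r$ and $\BD_{2r}$ at the scales $r$ and $2r$ are close to that element, and
\begin{equation}\label{eq.drift}
\dist_\cO(\BD_r,\BD_{2r})\le C\big(\cE(V,r)+\cE(V,2r)\big).
\end{equation}
Indeed, by Allard's theorem \cite{All} the rescaled $V$ is a graph over a fixed open piece of the regular part of that element. On this piece the two cones are within the right side of \eqref{eq.drift} of each other. Their distance there controls $\dist_\cO$, because a Killing field tangent to the piece is tangent to the whole cone, by analyticity.

\begin{prop}\label{prop.noblow}
There is no sequence of stationary integral varifolds $V_i$, converging locally in $\RR^{K'+k}$ to $\BC_k$ with multiplicity one, with the following properties: $\cE_i:=\cE(V_i,1)>0$, and for each $l\in\mathbb Z$ we have $\cE(V_i,2^l)\le2^{\eps|l|}\cE_i$ for all large $i$.
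\end{prop}

\begin{proof}
Suppose there is such a sequence. By monotonicity the supports converge, so $\cE_i\to0$. After small rotations, $\BC_k$ is a minimizer for each $V_i$ at scale $1$. Summing \eqref{eq.drift} over dyadic scales and using \eqref{eq.lip}, we get
\[
\cE(V_i,\BC_k,2^l)\le C2^{\eps|l|}\cE_i
\]
for each $l$ and all large $i$, with $C$ independent of $l$.

By Allard's theorem, $V_i$ is the graph of a normal field $u_i$ over an exhaustion of the regular part of $\BC_k$. A subsequence of $u_i/\cE_i$ converges locally smoothly to a Jacobi field $u$, which satisfies the bound in Lemma \ref{lemm.liouville}. So $u=(AZ)^\perp$.

Let $V_i'$ be the image of $V_i$ under $\exp(-\cE_iA)$. By \eqref{eq.lip}, $\phi\le C\cE_i$ on $\spt V_i'\cap B_3$. For each $r>0$, we have $\phi=o(\cE_i)$ on $\spt V_i'\cap B_2\cap\{|z|>r\}$. Lemma \ref{lemm.nonconc} now gives
\[
\cE_i^Q\le\cE(V_i',\BC_k,1)^Q\le\big(o(1)+Cr^2\big)\cE_i^Q .
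\]
For small $r$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.cyl}]
Let $V_i$ be stationary integral cones converging to a multiplicity one element of $\cO$. Their excess does not depend on the scale. By Proposition \ref{prop.noblow}, it vanishes for large $i$. By the constancy theorem and convergence of mass, $V_i$ is then a multiplicity one element of $\cO$. So these elements form an open and closed subset of the set of tangent cones of $V$ at $0$. That set is connected, so it contains nothing else.

We may assume that $V$ is defined in $B_1$. Put $x_l=\cE(V,2^{-l})$ for $l\ge0$. This sequence is bounded. Call $l$ \emph{good} if $x_l>0$ and $x_{l'}\le2^{\eps|l-l'|}x_l$ for all $l'\ge0$. There are only finitely many good indices, since otherwise the corresponding rescalings of $V$ would contradict Proposition \ref{prop.noblow}.

If $x_l>0$, choose $l^*$ maximizing $l'\mapsto2^{-\eps|l-l'|}x_{l'}$. By the triangle inequality $l^*$ is good. Hence
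\[
x_l\le2^{-\eps|l-l^*|}x_{l^*}\le C2^{-\eps l}.
\]
By \eqref{eq.drift}, the minimizing cones converge in $\cO$ at the same rate. Their limit is then the only tangent cone, so it equals $\BC_k$. By \eqref{eq.lip}, $\cE(V,\BC_k,r)\le Cr^\eps$. Since $\dist(Z,\BC_k)^{a+1}\le C\phi(Z)$, the stated estimate holds with $\eps'=\eps/(a+1)$.

At infinity we argue in the same way with $x_l=\cE(V,2^l)$.
\end{proof}

\begin{rema}\label{rema.seven}
For the cone in $\RR^7$ the least exponent is $\gamma=-\frac12$, so \eqref{eq.room} would require $a<\frac32$. Harvey--Lawson \cite{HL} constructed a complete coassociative submanifold that approaches this cone at the rate $|z|^{-3/2}$. On it, a function $W$ as above with $a<\frac32$ would be subharmonic, nonzero, and tending to $0$ at infinity. This is impossible.
\end{rema}

\appendix
\section{Calculations about matrices}\label{app}

We locate the eigenvalues $\le T$ of the matrices in Theorem \ref{theo.spec}. The number $E_{j,m}$ increases in $j$ and in $m$. Using $(d-1)\tau=p+2d$,
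\[
E_{0,1}=E_{1,0}=T,\quad E_{1,1}=2T+4,\quad E_{2,0}=2T+8,\quad E_{0,2}=2p+2d\tau,\quad E_{1,2},E_{2,1}>3T .
\]
Always $4n/p<8$. If $N\ge3$, then $d\le4$, $\tau\ge\frac{16}3$, $\chi<\frac32$ and $4n/p\le\frac{11}2$.

\subsection{Types II and IV}
The value on $\mathrm{II}^+$ is $H_{j,m}+(\tau(m-2)+2)(m+d-2)\ge T$, with equality only for $(j,m)=(0,2)$. The value on $\mathrm{II}^-$ is at least $E\ge T$, and it equals $T$ only for $(1,0)$. In type $\mathrm{IV}$ we have $T\ge8d$. So the value lies in $(0,T)$ for $(1,0)$ and exceeds $T$ otherwise.

\subsection{Type III}
Let $x,y$ be the diagonal entries of $\cA-T$. In type $\mathrm{III}^+$,
\[
x=H_{j,m}+4j+6m-4+\tau(m-2)(m+d-2),\qquad y=E-T+4j-2d+4d/\tau .
\]
For $(0,1)$ we get $x=2-2d$, $y=4d/\tau-2d$ and $xy=g^2$. So the eigenvalues of $\cA$ are $T$ and $T+x+y\in(0,T)$. In all other cases $x\ge2j+2m+p$ and $y\ge2j+d$. Since $\tau>4$, we then have $xy>g^2$.

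In type $\mathrm{III}^-$ we have $x\ge2(2j+p-d+2)$. For $(1,0)$ equality holds and $y=4d/\tau$, so $xy=g^2$. The eigenvalues are then $T$ and $T+x+y>T$. In all other cases $E-T>2d$, so $y>2j+2m+2d-2$ and $xy>g^2$.

\subsection{Type I}
Write $H=H_{j,m}$. The diagonal entries of $\cA-T$ are
\begin{gather*}
\alpha=E-T-2,\qquad x_+=H-T+6m+2(d-2)+\tau(m-2)(m+d-2),\\
x_-=E-T+2(\tau-3)m-4(d-2)\ge x_+,\qquad y=E-2T+4d/\tau .
\end{gather*}

\emph{Case $j=0$.} For $m=0$ the matrix of $\cA$ is $(-2)$. For $m=1$ it is $\left(\begin{smallmatrix}2n&2\sqrt n\\2\sqrt n&2\end{smallmatrix}\right)$, with eigenvalues $0$ and $T$. For $m\ge2$ we have $x_+\ge4m$, $\alpha>n$ and $a_+^2=4nm$, so $\cA>T$.

\emph{Case $(j,m)=(1,0)$.} If $\FF=\CC$, the difference of the basis vectors of $X^+$ and $X^-$ is an eigenvector with eigenvalue $T$, and we split it off. For every $\FF$, what remains is $v_1v_1^t+v_2v_2^t$ on $(\xi,X,S)$, where
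\[
v_1=\big(\sqrt{2n},\sqrt2\lambda,0\big)^t,\qquad v_2=\big(0,\sqrt{2b},\sqrt{4d/\tau}\big)^t .
\]
For $N=2$, the vector $v_2$ and the component $S$ are omitted. So $0$ is a simple eigenvalue, and the others are those of the Gram matrix of the $v_i$. We have $|v_1|^2=2n+2\lambda^2>T$ and $|v_2|^2=T-4(d-2)-2\lambda^2+4d/\tau<T$. So one eigenvalue exceeds $T$. For $N\ge3$ there is one more, which lies in $(0,T)$ and is the root stated in Proposition \ref{prop.low}.

\emph{Case $(j,m)=(1,1)$.} We show that $\cA-T$ is positive definite after $X^+$ is deleted. By interlacing, the full matrix then has at most one eigenvalue $\le T$. We have $\alpha=T+2$, $y>4$ and $x_-=2(p-d)+2\tau+6$. We need $x_->a_-^2/\alpha+g_-^2/y$. Now
\[
\frac{a_-^2}\alpha=\frac{4n}p\cdot\frac{d-1}d\cdot\frac{T+4}{T+2}<7,\qquad \frac{g_-^2}y\le\frac{2(d-1)^2(d+2)}d\cdot\frac{p-d}p .
\]
If $N=2$, then $x_->12$ and there is no $g$-term. If $d=2$ and $N\ge3$, then $x_-\ge26$ and the $g$-term is less than $4$. If $d=4$ and $N=3$, then $x_->24$ and the $g$-term is at most $\frac{27}2$. If $d=4$ and $N\ge4$, then $x_->35$ and the $g$-term is less than $27$. So the inequality holds.

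The eigenvalue in question is nonnegative. To see this, note that $x_+=6$. The same Schur complement estimate for $\cA$ itself, whose diagonal entries are larger by $T$, requires only
\[
\frac{4nH}{p(2T+2)}+\frac{\chi(H+p(d-2))}{T+4}<T+6,\qquad H=p+T+4 .
\]
The two terms on the left are less than $8$ and $4$, so this holds.

\emph{Remaining cases.} Here $\alpha,y>0$. We have $a_+^2+a_-^2=4nH/p$ and $g_+^2+g_-^2=\chi(H+p(d-2))$. By the Schur complement, $\cA>T$ as soon as each $x_\pm$ that is present exceeds $s_1+s_2$, where
\[
s_1=\frac{4nH}{p\alpha},\qquad s_2=\frac{\chi(H+p(d-2))}y .
\]
Since $E>2T+4$, we have $H\le E<2\alpha$. So $s_1<16$, and $s_1<11$ if $N\ge3$. If $N=2$, then $s_2=0$.

Let $m=0$ and $j\ge2$. Then each $x_\pm$ that is present is at least $2(p-d)+16$, which settles $N=2$. For $N\ge3$ we have $y>H-2T\ge8$, and hence
\[
s_2\le\frac{\chi(p+4)(d+2)}8\le(d-1)(d+2)\frac{p-d}p\le2(p-d)+1 .
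\]

Finally let $j,m\ge1$ and $(j,m)\ne(1,1)$. Then $x_\pm\ge T+16\ge24$. Also $E>3T$, so $y>E/3$. For $N\ge3$ we have $H+p(d-2)\le E+p\le\frac76E$, and so $s_2<6$. Thus $s_1+s_2<22$, which completes the calculation.

\end{document}
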